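\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{defx}[thmx]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title{The gap between tracial $\Z$-absorption and $\Z$-absorption}
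\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed every simple separable nonelementary C*-algebra $B$ in a simple separable C*-algebra $A$ which is not $\Z$-absorbing. The inclusion is a KK-equivalence and an isomorphism on Cuntz semigroups and traces, and $A$ is tracially $\Z$-absorbing if and only if $B$ is. If $B$ is nuclear, then $A$ can be chosen to have any one of the completely contractive approximation property, the weak expectation property, and the lifting property. We give a necessary and sufficient condition for tracial $\Z$-absorption to imply $\Z$-absorption in a class of C*-algebras closed under completely positive approximation. We also show that $\Z$-absorption, approximate divisibility, and $\mathcal{O}_\infty$-absorption are distinct properties of purely infinite simple C*-algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

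Tensorial absorption of the Jiang--Su algebra $\Z$ \cite{JS} is the regularity hypothesis in the classification of simple nuclear C*-algebras. For simple separable nonelementary nuclear C*-algebras it is now known to be equivalent to strict comparison, as conjectured by Toms and Winter; see \cite{Th, EHSSTW, OA1}.

Hirshberg and Orovitz \cite{HO} introduced a local form of $\Z$-absorption for unital C*-algebras. It was extended to the nonunital case by Amini, Golestani, Jamali, and Phillips \cite{AGJP}, and by Castillejos, Li, and Szab\'o \cite{CLS}. A simple C*-algebra $A \not\cong \C$ is \emph{tracially $\Z$-absorbing} if, given $x, a \in A_+$ with $a \neq 0$, a finite set $F \subseteq A$, $\ep > 0$, and $n \in \N$, some c.p.c.\ order zero map $\ph \colon M_n \to A$ satisfies
\[
(x^2 - x \ph(1) x - \ep)_+ \precsim a
\qquad\text{and}\qquad
\| [\ph(w), b] \| < \ep \quad (b \in F,\ \|w\| \leq 1).
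\]
For simple separable nuclear C*-algebras the two kinds of absorption agree \cite{HO, CLS}. In general they do not. Niu and Wang \cite{NW} found an exact counterexample with tracial rank zero. Purely infinite counterexamples were obtained from reduced free products in \cite[Examples 5.6 and 5.7]{AGJP}, following \cite{DR}. These examples are unital and have real rank zero, and their invariants are not prescribed. In a related direction, Fu and Lin \cite{FL} realized all weakly unperforated Elliott invariants of unital algebras by nonexact algebras which are tracially approximated by $\Z$-absorbing ones.

\medskip

Our first result shows that there is a counterexample next to every simple separable tracially $\Z$-absorbing C*-algebra.

\begin{thmx}\label{A}
Let $B$ be a simple separable nonelementary C*-algebra. Then there is a simple separable C*-algebra $A \supseteq B$ such that:
\begin{enumerate}
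\item\label{A1} $B$ contains an approximate identity for $A$, and the inclusion is a KK-equivalence.
\item\label{A2} The inclusion induces isomorphisms of the Cuntz semigroups and of the cones of lower semicontinuous traces.
\item\label{A3} $A$ is tracially $\Z$-absorbing if and only if $B$ is.
\item\label{A4} $A$ is not $\Z$-absorbing.
\end{enumerate}
Given any one of the following properties which $B$ has, $A$ can be chosen to have it too: exactness, the completely contractive approximation property (CCAP), the weak expectation property (WEP), the lifting property (LP), the local lifting property (LLP).
\end{thmx}

Thus the invariant of every simple separable nuclear $\Z$-absorbing C*-algebra is also the invariant of an exact tracially $\Z$-absorbing algebra which is not $\Z$-absorbing. Taking for $B$ the algebra $\Z$ or the Razak--Jacelon algebra gives unital projectionless and stably projectionless examples, which as far as we know are the first. Nuclearity is the conjunction of exactness and the WEP, and by Theorem~\ref{A} neither half suffices in the theorems of \cite{HO, CLS}. For contrast, Schafhauser \cite{Sch} showed that two unital simple separable nuclear $\Z$-absorbing algebras are isomorphic as soon as there is a unital embedding between them which is invertible on KK-theory and traces.

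\medskip

We next determine which approximation properties can take the place of nuclearity. A map is \emph{factorable} if it is a composition of two completely positive maps through a matrix algebra.

\begin{defx}\label{B}
Let $A$ and $D$ be separable C*-algebras.
\begin{enumerate}
\item $A$ is \emph{dominated} by $D$ if $\id_A$ is a point-norm limit of compositions of c.p.c.\ maps $A \to M_N(D) \to A$, with $N$ varying. A class of separable C*-algebras is \emph{admissible} if it contains $\C$, is closed under finite direct sums, and contains every separable algebra dominated by one of its members.
\item A positive element $h = (h_n)_n$ of $D_\omega \cap D'$ is \emph{nuclear} if there are factorable maps $V_n \colon D^\sim \to D$ with $\lim_{n \to \omega} \| V_n(a) - h_n a \| = 0$ for all $a \in D^\sim$. We call $D$ \emph{centrally rigid} if $D_\omega \cap D'$ has a character which vanishes on all nuclear elements.
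\end{enumerate}
\end{defx}

The nuclear algebras form the smallest admissible class. None of them is centrally rigid, since in the nuclear case every positive $h$ is nuclear. Each of the five properties in Theorem~\ref{A} defines an admissible class with a centrally rigid member.

\begin{thmx}\label{C}
A simple separable tracially $\Z$-absorbing C*-algebra is $\Z$-absorbing if and only if it is not centrally rigid. For an admissible class $\mathcal{P}$, the following are equivalent:
\begin{enumerate}
\item\label{C1} Some simple tracially $\Z$-absorbing algebra in $\mathcal{P}$ is not $\Z$-absorbing.
\item\label{C2} $\mathcal{P}$ contains a centrally rigid algebra.
\item\label{C3} For every simple nonelementary $B \in \mathcal{P}$ there is a simple $A \in \mathcal{P}$ containing $B$ and satisfying \eqref{A1}--\eqref{A4} of Theorem~\ref{A}.
\end{enumerate}
\end{thmx}

So in an admissible class the Hirshberg--Orovitz theorem either holds throughout or fails for every invariant. The ``if'' part of the first statement, and with it \eqref{C1}$\Rightarrow$\eqref{C2}, uses the recent solution \cite{OA2} of the character problem of Kirchberg and R{\o}rdam \cite{KR15}. Nothing else in the paper depends on it. We do not know whether the nuclear algebras form the only admissible class in which the Hirshberg--Orovitz theorem holds (Question~\ref{Q}).

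\medskip

For separable unital C*-algebras, $\mathcal{O}_\infty$-absorption implies approximate divisibility, which implies $\Z$-absorption \cite{BKR, TW}. The discussion after \cite[Example 5.7]{AGJP} raises, with doubts, the possibility that the three are equivalent in the purely infinite simple case. Neither implication can be reversed.

\begin{thmx}\label{D}
Every unital Kirchberg algebra is KK-equivalent to a simple separable unital exact purely infinite C*-algebra $A$ such that $A$ is not $\Z$-absorbing, $A \otimes \Z$ is not approximately divisible, and $A \otimes M_{2^\infty}$ is not $\mathcal{O}_\infty$-absorbing.
\end{thmx}

The algebra $A$ is obtained by replacing one pure state of $B$ by a contractible noncommutative space, in analogy with Denjoy's blow-up of an orbit. Several ingredients have precedents. Hiding a free group algebra behind finite dimensional representations, and using nonamenability to keep central sequences in the resulting corner, is the idea of \cite{NW}. The inclusion $B \subseteq A$ behaves like a centrally large subalgebra, and our proofs for the Cuntz semigroup and for tracial $\Z$-absorption adapt arguments from \cite{Ph} and \cite{ABP}. Proposition~\ref{char} is a variant of the excision argument of Matui and Sato \cite{MS}.

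\medskip

Section~\ref{S2} collects facts on pure states and domination. In Section~\ref{S3} we construct $A$ and describe its local structure. Section~\ref{S4} treats approximation properties, KK-theory, and tracial $\Z$-absorption, and Section~\ref{S5} treats the Cuntz semigroup. In Section~\ref{S6} we study central sequences and prove the main theorems.

\medskip

Simple algebras are nonzero, and $\otimes$ is the minimal tensor product. We write $A^+$ for $A$ with a new identity adjoined, and $A^\sim = A + \C 1 \subseteq A^{**}$. We set $A_\infty = \ell^\infty(A)/c_0(A)$, and $A_\omega$ is the ultrapower for a fixed free ultrafilter $\omega$. Kirchberg's algebra $F(A)$ is the quotient of $A_\omega \cap A'$ by the annihilator of $A$ \cite{Ki06}. The notation $a \approx_\ep b$ stands for $\|a - b\| < \ep$. For positive elements we freely use $a + b \precsim a \oplus b$, and the fact that $a \approx_\ep b$ implies $(a - \ep)_+ \precsim b$.

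\section{Preliminaries on pure states and domination}\label{S2}

In this section we fix the data attached to a pure state of $B$ and prepare the algebra which will be inserted there.

\begin{notation}\label{N1}
Let $B$ be simple, separable, and nonelementary. Fix an irreducible representation $\pi$ of $B$ on $H$ and an orthonormal basis $\xi_1, \xi_2, \ldots$ of $H$. Then $\pi(B) \cap K(H) = 0$. Let $z \in B^{**}$ be the central cover of $\pi$, and identify $z B^{**}$ with $L(H)$, so that $\pi(b) = zb$. Let $(e_{ij})$ be the matrix units for the basis. Put
\[
p = e_{11}, \qquad P_N = e_{11} + \cdots + e_{NN}, \qquad \rho(b) = \langle \pi(b) \xi_1, \xi_1 \rangle,
\]
and identify $M_N$ with $P_N L(H) P_N$. We have $pbp = \rho(b) p$ for $b \in B$. By Kadison's transitivity theorem, there are $v_i \in B$ with $v_i p = e_{i1}$.
\end{notation}

Lemmas \ref{peak} and~\ref{exc} are forms of the excision theorem of \cite{AAP}.

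\begin{lemma}\label{peak}
There is a positive contraction $c \in B$ whose spectral projection for $\{1\}$ in $B^{**}$ is $p$. The point $1$ is not isolated in $\spec(c)$.
\end{lemma}

\begin{proof}
Choose $h \in B$ with $0 \leq h \leq 1$ and $hp = p$. Since $\rho$ is pure, the hereditary subalgebra $\{ b \in B \colon bp = pb = 0 \}$ has support projection $1 - p$ \cite[Section 3.13]{Pe}. Let $k$ be a strictly positive contraction in it, and set $c = h^{1/2} (1 - k) h^{1/2}$. Then $cp = p$. If $c \eta = \eta$ in the universal representation, then $\|\eta\|^2 = \|h^{1/2} \eta\|^2 - \|k^{1/2} h^{1/2} \eta\|^2$. So $h \eta = \eta$ and $k \eta = 0$, whence $p \eta = \eta$. If $1$ were isolated, $p$ would be a minimal projection in $B$, which is impossible.
\end{proof}

\begin{notation}\label{N2}
Choose $0 = \beta_0 < \alpha_1 < \beta_1 < \alpha_2 < \cdots$ converging to $1$ such that each $(\alpha_n, \beta_n)$ meets $\spec(c)$. Let $B_n \neq 0$ be the hereditary subalgebra of $B$ generated by the elements $f(c)$ with $f \in C_0((\alpha_n, \beta_n))$. The $B_n$ are mutually orthogonal and orthogonal to $p$. Let $g_m \in B$ be obtained by applying to $c$ the function which is $0$ on $[0, \beta_{m-1}]$, is $1$ on $[\alpha_m, 1]$, and is linear in between. Then $g_m g_{m+1} = g_{m+1}$ and $g_m \searrow p$. Moreover $g_m$ acts as $1$ on $B_n$ for $n \geq m$, and as $0$ for $n < m$.
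\end{notation}

\begin{lemma}\label{exc}
Let $A$ be any C*-algebra containing $B$, and let $x \in A^\sim$. Then $\| x g_m \| \to \| x p \|$. If $pxp = 0$, then $\| g_m x g_m \| \to 0$.
\end{lemma}

\begin{proof}
It suffices to show that $\| g_m x g_m \| \to \| pxp \|$ for selfadjoint $x$. The sequence decreases and is bounded below by $\|pxp\|$. Choose states $\tau_m$ with $|\tau_m(g_m x g_m)| = \|g_m x g_m\|$, and let $\tau$ be a weak* cluster point of the functionals $\tau_m(g_m \,\cdot\, g_m)$. Then $\tau(x) = \tau(g_k x g_k)$ for all $k$. So $\lim_m \|g_m x g_m\| = |\tau(x)| = |\tau(pxp)| \leq \|pxp\|$.
\end{proof}

\begin{lemma}\label{small}
Let $d \in B_+ \setminus \{0\}$ and $N \in \N$. Then $g_m \otimes 1_N \precsim d$ in $B$ for all large $m$.
\end{lemma}

\begin{proof}
Since $\pi(d)$ has infinite rank, transitivity provides $u_1, \ldots, u_N \in B$ with $\rho(u_i^* d u_j) = \delta_{ij}$. By Lemma~\ref{exc}, for large $m$ the matrix $(g_m u_i^* d u_j g_m)_{ij}$ is within $\frac12$ of $g_m^2 \otimes 1_N$. Hence $g_{m+1} \otimes 1_N \precsim (g_m^2 - \frac12)_+ \otimes 1_N \precsim d$.
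\end{proof}

Domination is transitive and respects direct sums. A nonzero algebra $D$ dominates $D \oplus D$, matrix algebras over $D$, and all finite dimensional algebras. It also dominates $D^\sim$. Indeed, for nonunital $D$ compose the c.p.c.\ maps
\[
d + \lambda \mapsto (u (d + \lambda) u, \lambda) \in D \oplus \C
\qquad\text{and}\qquad
(d, \lambda) \mapsto v d v + \lambda (1 - v^2),
\]
with $u$ and $v$ taken from an approximate identity and $uv$ close to $v$.

The five properties in Theorem~\ref{A} define admissible classes; see \cite{BO} for background. All five pass to finite direct sums and matrix algebras. They pass through approximate c.p.c.\ factorizations for the following reasons. For the CCAP this is clear. Exactness means that completely positive maps into $L(H)$ are nuclear. The WEP and the LLP mean that the minimal and maximal tensor products with $C^*(\mathbb{F}_\infty)$, respectively $L(H)$, agree. For the LP one uses Arveson's theorem \cite[Theorem 6]{Ar}: the liftable c.p.c.\ maps from a separable C*-algebra to a quotient form a point-norm closed set.

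For the next lemma, compare Eckhardt's appendix to \cite{NW}.

\begin{lemma}\label{fibre}
Let $D \neq 0$ be separable and unital. There is a separable unital residually finite dimensional C*-algebra $R$ such that $E = C_0((0,1], R)$ has the following properties. The algebra $E^+$ is dominated by $D$, and there is a surjective homomorphism $q \colon E \to D$ with a c.p.c.\ right inverse $\ell$.
\end{lemma}

\begin{proof}
The algebra $C = C_0((0,1], D)^+$ is quasidiagonal \cite{Vo}. So there are unital completely positive maps $\psi_n \colon C \to M_{k_n}$ which are asymptotically multiplicative and asymptotically isometric. Put $\psi = (\psi_n)_n$ and $R = \psi(C) + \bigoplus_n M_{k_n} \subseteq \prod_n M_{k_n}$. Then $C$ is a quotient of $R$, with section $\psi$. Let $q$ be the composition $E \to R \to C \to D$, in which the outer maps are evaluations at $1$. Each of the three maps has a c.p.c.\ section.

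Piecewise linear interpolation shows that $E^+$ is dominated by $R$ and that $C$ is dominated by $D$. The identity of $R$ is approximated by the maps which keep the first $m$ coordinates and replace the others by those of $\psi(\bar r)$, where $\bar r$ is the image of $r \in R$ in $C$. These maps factor through $M_{k_1} \oplus \cdots \oplus M_{k_m} \oplus C$. So $R$ is dominated by $C$.
\end{proof}

\section{Blowing up a pure state}\label{S3}

In this section we construct $A$, prove that it is simple, and show that it agrees with $B$ outside a small almost central piece. We keep Notations \ref{N1} and~\ref{N2}. We fix a separable unital algebra $D \neq 0$, and take $R$, $E$, $q$, and $\ell$ from Lemma~\ref{fibre}.

\begin{lemma}\label{theta}
There are homomorphisms $\theta_n \colon E \to B_n$ such that $\limsup_n \| \theta_n(y) \| > 0$ for every $y \in E \setminus \{0\}$.
\end{lemma}

\begin{proof}
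Let $t \in (0,1]$ and let $\nu \colon R \to M_k$ be a representation. Since $B_n$ is simple and nonelementary, Glimm's lemma \cite[Proposition 4.10]{KR00} gives a nonzero homomorphism $\mu \colon C_0((0,1], M_k) \to B_n$. There is $s_0 \in (0,1]$ with $\|\mu(f)\| \geq \|f(s_0)\|$ for all $f$. With $u(s) = t \min(1, s/s_0)$, the homomorphism $\theta_n(y) = \mu(\nu \circ y \circ u)$ satisfies $\|\theta_n(y)\| \geq \|\nu(y(t))\|$. Now let $t$ range over the rationals in $(0,1]$ and $\nu$ over a countable separating family, and use each pair for infinitely many $n$.
\end{proof}

The strongly convergent sum $\theta(y) = \sum_n \theta_n(y)$ defines a homomorphism $\theta \colon E \to B^{**}$ with $\theta(y) p = 0$. The element $\theta_n(y)(1 - c)$ is in $B_n$ and has norm at most $(1 - \alpha_n) \|y\|$. Therefore $\theta(y)(1 - c) \in B$.

\begin{definition}\label{blow}
Let $A = A(B, D)$ be the universal C*-algebra generated by homomorphisms $\iota \colon B \to A$ and $\Theta \colon E \to A$ subject to
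\begin{equation}\label{rel}
\Theta(y) (1 - \iota(c)) = \iota\bigl( \theta(y)(1 - c) \bigr) \qquad (y \in E).
\end{equation}
\end{definition}

The algebra $A$ is separable. The universal property gives homomorphisms $\kappa \colon A \to B^{**}$ and $\sigma \colon A \to L(H) \otimes E^+$ with
\begin{align*}
\kappa(\iota(b)) &= b, & \kappa(\Theta(y)) &= \theta(y), \\
\sigma(\iota(b)) &= \pi(b) \otimes 1, & \sigma(\Theta(y)) &= z \theta(y) \otimes 1 + p \otimes y.
\end{align*}
In particular $\iota$ is injective, and we regard $B \subseteq A$ and $B^{**} \subseteq A^{**}$. The representation $\hat\pi = z \kappa$ of $A$ on $H$ extends $\pi$. Checking on generators, we see that
\[
\Delta(a) := \sigma(a) - \hat\pi(a) \otimes 1 \in K(H) \otimes E \qquad (a \in A).
\]
Let $\sigma(a)_{ij} \in E^+$ be the matrix entries of $\sigma(a)$, and let $\sigma_N(a) \in M_N(E^+)$ be its compression by $P_N$. We often write $T$ for $T \otimes 1$ when $T \in L(H)$. We write $\Theta^+ \colon E^+ \to A^\sim$ for the unital extension of $\Theta$, and also for its matrix amplifications.

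In $A^{**}$, the relation \eqref{rel} says that $(\Theta(y) - \theta(y))(1 - c) = 0$. The range projection of $1 - c$ is $1 - p$. Using the relation for $y^*$ as well, we get
\begin{equation}\label{split}
\Theta(y) = \theta(y) + \theta_\infty(y)
\end{equation}
for a homomorphism $\theta_\infty \colon E \to p A^{**} p$. Consequently each $g_m$ commutes with $\Theta(E)$, and $g_1 \Theta(y) = \Theta(y)$. So $B$ contains an approximate identity for $A$. Extend $\theta_\infty$ to $E^+$ by $\theta_\infty(1) = p$, and define a homomorphism
\[
\Gamma \colon K(H) \otimes E^+ \to A^{**}, \qquad \Gamma(e_{ij} \otimes y) = e_{i1} \theta_\infty(y) e_{1j}.
\]

\begin{lemma}\label{struct}
For $a \in A$ and $w \in K(H) \otimes E^+$ we have
\[
a \Gamma(w) = \Gamma(\sigma(a) w) \qquad\text{and}\qquad \dist(a, B) \leq \| \Delta(a) \|.
\]
\end{lemma}

\begin{proof}
For $x \in B^{**}$ we have $x e_{i1} = \sum_k (zx)_{ki} e_{k1}$, with convergence in norm. So $x \Gamma(w) = \Gamma((zx) w)$, and similarly on the right. Since
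\[
\Delta(a a') = \hat\pi(a) \Delta(a') + \Delta(a) \hat\pi(a') + \Delta(a) \Delta(a'),
\]
it follows that $a \mapsto \kappa(a) + \Gamma(\Delta(a))$ is a homomorphism from $A$ to $A^{**}$. It fixes $B$, and by \eqref{split} it fixes $\Theta(E)$. Thus $a = \kappa(a) + \Gamma(\Delta(a))$ for all $a \in A$. This gives the first formula, and also $\dist(a, B^{**}) \leq \|\Delta(a)\|$. By the Hahn--Banach theorem, $\dist(a, B) = \dist(a, B^{**})$.
\end{proof}

\begin{proposition}\label{simple}
The algebra $A$ is simple.
\end{proposition}

\begin{proof}
Let $I$ be a proper closed ideal. It does not contain $B$, so $I \cap B = 0$ and the quotient map is isometric on $B$. Let $a \in I$ and put $y = \sigma(a)_{11}$. By Lemma~\ref{struct}, $pap = \theta_\infty(y) = p \Theta^+(y) p$. So $\| g_m (\Theta^+(y) - a) g_m \| \to 0$ by Lemma~\ref{exc}. For $y' \in E$ and $n \geq m$,
\[
\theta_n(y') g_m (\Theta^+(y) - a) g_m \in \theta_n(y' y) + I.
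\]
Hence $\|\theta_n(y' y)\| \to 0$, and $y' y = 0$ by Lemma~\ref{theta}. As $E$ is not unital and $y'$ is arbitrary, $y = 0$.

Applying this to $v_i^* a v_j$ gives $\sigma(a)_{ij} = 0$ for all $i$ and $j$, so $\sigma(a) = 0$. Passing to the quotient $E^+/E = \C$ shows that $\hat\pi(a) = 0$. So $\Delta(a) = 0$, and $a \in B \cap I = 0$ by Lemma~\ref{struct}.
\end{proof}

\begin{lemma}\label{below}
For every $n \in \N$ and $a \in M_n(A)_+ \setminus \{0\}$ there is $d \in B_+ \setminus \{0\}$ with $d \otimes 1_n \precsim a$.
\end{lemma}

\begin{proof}
The algebra $A$ is simple and not of type~I, so by \cite[Lemma 4.4]{AGJP} we may assume that $n = 1$. We may also assume that $\|a\| = 1$, and then $\hat\pi(a)$ has essential norm $1$. Choose $N$ with $\|(1 - P_N) \Delta(a)\| < \frac18$, and a unit vector $\eta \perp P_N H$ with $\langle \hat\pi(a) \eta, \eta \rangle > \frac78$. Choose a positive contraction $b \in B$ with $\pi(b) \eta = \eta$ and $\pi(b) P_N = 0$. Then $\|bab\| > \frac78$ and $\|\Delta(bab)\| < \frac18$. By Lemma~\ref{struct} there is $b' \in B_+$ with $b' \approx_{1/4} bab$. Take $d = (b' - \frac14)_+$.
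\end{proof}

\begin{proposition}\label{local}
Let $F \subseteq A$ be finite, let $\ep > 0$, and let $d \in B_+ \setminus \{0\}$. Then there are $N \in \N$ and a row $V \in M_{1,N}(B)$ with $\|V\| \leq 1$ such that $g = V V^*$ satisfies the following for all $a \in F$:
\begin{enumerate}
\item\label{l1} $ga \approx_\ep ag$, \ $g^{1/2} a g^{1/2} \approx_\ep ga$, \ and \ $(1-g)^{1/2} a (1-g)^{1/2} \approx_\ep (1 - g) a$.
\item\label{l2} $\dist((1 - g) a, B) < \ep$.
\item\label{l3} $ga \approx_\ep V \Theta^+(\sigma_N(a)) V^*$.
\item\label{l4} $g \precsim d$ in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $N, m \in \N$ let $V_{N,m} = (v_1 g_m, \ldots, v_N g_m)$. Define
\[
\gamma_m(w) = V_{N,m} \Theta^+(w) V_{N,m}^* \qquad (w \in M_N(E^+)).
\]
These completely positive maps are compatible as $N$ grows. Since $\rho(v_i^* v_j) = \delta_{ij}$, Lemma~\ref{exc} gives $\lim_m \|V_{N,m}\| = 1$. So $(\gamma_m)_m$ defines a c.p.c.\ map $\gamma \colon K(H) \otimes E^+ \to A_\infty$. We claim that
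\begin{equation}\label{bimod}
a \gamma(w) = \gamma(\sigma(a) w) \qquad\text{and}\qquad \gamma(w) a = \gamma(w \sigma(a))
\end{equation}
for all $a \in A$. It is enough to prove the first identity for $w = e_{ij} \otimes y$. For $M \in \N$ put $x_M = a v_i - \sum_{k \leq M} v_k \Theta^+(\sigma(a)_{ki})$. Since $g_m$ commutes with $\Theta^+(E^+)$,
\[
a \gamma_m(w) - \gamma_m(P_M \sigma(a) w) = x_M g_m \Theta^+(y) g_m v_j^*.
\]
Using Lemma~\ref{exc} at the first step and Lemma~\ref{struct} at the second step, we get
\[
\lim_{m \to \infty} \| x_M g_m \| = \| x_M p \| = \bigl\| \Gamma \bigl( (1 - P_M) \sigma(a) e_{i1} \bigr) \bigr\|.
\]
The right side tends to $0$ as $M \to \infty$, because $\sigma(a) e_{i1} \in K(H) \otimes E^+$. This proves \eqref{bimod}.

Let $\eta > 0$. The convex hull of the projections $P_N$ contains an approximate identity for $K(H)$ which is quasicentral for $\hat\pi(A)$ \cite{Ar}. As $\Delta(A) \subseteq K(H) \otimes E$, we can find $N$ and a positive contraction $k \in M_N$ with
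\[
\| [k, \sigma(a)] \| < \eta \qquad\text{and}\qquad \| (1 - k^2) \Delta(a) \| < \eta \qquad (a \in F).
\]
Set $V = V_{N,m} k / \max(1, \|V_{N,m}\|)$ and $g = VV^*$, with $m$ large. As $m \to \infty$, the normalizing factor tends to $1$, and the elements $g$ and $V \Theta^+(\sigma_N(a)) V^*$ represent $\gamma(k^2)$ and $\gamma(k \sigma(a) k)$.

By \eqref{bimod}, both $\gamma(k^2) a$ and $a \gamma(k^2)$ are within $\eta$ of $\gamma(k \sigma(a) k)$. For small $\eta$ and large $m$ this gives \eqref{l3} and, after polynomial approximation of the square roots, \eqref{l1}. Since $\pi(g_m) \to p$ strongly, $\pi(g) \to k^2$ strongly. Hence
\[
\| \Delta((1 - g) a) \| = \| (1 - \pi(g)) \Delta(a) \| < \eta
\]
for large $m$, and Lemma~\ref{struct} gives \eqref{l2}. Finally, $g \leq \sum_{i \leq N} v_i g_m^2 v_i^* \precsim g_m \otimes 1_N$, so \eqref{l4} follows from Lemma~\ref{small}.
\end{proof}

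\section{Permanence properties}\label{S4}

In this section we show that $A$ is dominated by $B \oplus D$ and can be deformed asymptotically into $B$. We deduce the statements about KK-theory and tracial $\Z$-absorption.

\begin{lemma}\label{retr}
For every finite set $F \subseteq B$ and $\ep > 0$ there is a c.p.c.\ map $\Psi \colon A \to B$ with $\|\Psi(b) - b\| \leq \ep$ for all $b \in F$.
\end{lemma}

\begin{proof}
With $V$, $g$, and $N$ as in Proposition~\ref{local}, define
\[
T(a) = (1 - g)^{1/2} a (1 - g)^{1/2} + V P_N \hat\pi(a) P_N V^*.
\]
The same formula defines a unital completely positive map on $A^+$, so $T \colon A \to A$ is c.p.c. The second summand is always in $B$, and for $a \in B$ it equals $V \Theta^+(\sigma_N(a)) V^*$. So we can choose $T$ to carry a given finite subset of $A$ arbitrarily close to $B$, while moving a given finite subset of $B$ arbitrarily little.

Let $(a_i)_i$ be dense in $A$ and let $\ep_n = 2^{-n} \ep$. Inductively choose such maps $T_n$ and finite sets $F = F_0 \subseteq F_1 \subseteq \cdots \subseteq B$ so that, with $\Psi_n = T_n \circ \cdots \circ T_1$,
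\[
\| T_n(b) - b \| < \ep_n \quad (b \in F_{n-1})
\qquad\text{and}\qquad
\dist(\Psi_n(a_i), F_n) < \ep_n \quad (i \leq n).
\]
For $b \in F_n$ and $m > n$, telescoping gives $\| (T_m \circ \cdots \circ T_{n+1})(b) - b \| < \ep_n$. So for $i \leq n$ there is $b \in F_n$ with $\|\Psi_m(a_i) - b\| < 2 \ep_n$ for all $m \geq n$. Thus $(\Psi_m)_m$ converges pointwise to a c.p.c.\ map $\Psi \colon A \to B$. The telescoping estimate with $n = 0$ gives the conclusion.
\end{proof}

\begin{theorem}\label{dom}
The identity of $A$ is a point-norm limit of maps
\begin{equation}\label{fact}
a \mapsto (1 - g)^{1/2} \Psi(a) (1 - g)^{1/2} + V \Theta^+(\sigma_N(a)) V^*,
\end{equation}
where $V \in M_{1,N}(B)$ is a contraction, $g = VV^*$, and $\Psi \colon A \to B$ is c.p.c. In particular, $A$ is dominated by $B \oplus D$.
\end{theorem}

\begin{proof}
Lemma~\ref{retr} gives c.p.c.\ maps $\Psi_n \colon A \to B$ converging pointwise to the identity on $B$. The induced map $\Psi_\infty \colon A \to B_\infty$ has $B$ in its multiplicative domain, so it is a $B$-bimodule map. Given $F$ and $\ep$, apply Proposition~\ref{local}. For $a \in F$, the element $x = (1-g)^{1/2} a (1-g)^{1/2}$ is within $2\ep$ of $B$. Therefore
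\[
(1-g)^{1/2} \Psi_\infty(a) (1-g)^{1/2} = \Psi_\infty(x) \approx_{4\ep} x \approx_\ep (1 - g) a.
\]
So for $\Psi = \Psi_n$ with $n$ large, \eqref{fact} is within $6\ep$ of the identity on $F$.

The map \eqref{fact} is the composition of $(\Psi, \sigma_N) \colon A \to B \oplus M_N(E^+)$ with $(b, w) \mapsto (1-g)^{1/2} b (1-g)^{1/2} + V \Theta^+(w) V^*$. The latter is c.p.c., because its extension to $B^+ \oplus M_N(E^+)$ is unital. Now use Lemma~\ref{fibre}.
\end{proof}

Let $Y = \{ f \in C([0,1], A) \colon f(0) \in B \}$. We write elements of $C_b([1, \infty), Y)$ as functions $f(t, s)$ of $t \in [1, \infty)$ and $s \in [0,1]$.

\begin{proposition}\label{asym}
There is a homomorphism
\[
\Phi \colon A \to C_b([1, \infty), Y) / C_0([1, \infty), Y),
\]
with a c.p.c.\ lift, such that $\Phi(b)$ is represented by the constant function $b$ for $b \in B$, and $\lim_{t \to \infty} f(t, 1) = a$ whenever $f$ represents $\Phi(a)$.
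\end{proposition}

\begin{proof}
For $y \in E$ and $s \in [0,1]$ define $y_{[s]} \in E$ by $y_{[s]}(u) = y(su)$, where $y(0) = 0$. This is a homotopy of endomorphisms from $0$ to $\id_E$. Let $\lambda_n(t, s) = \max(s, \min(1, t - n))$, and set
\[
\Theta_{t,s}(y) = \Theta(y_{[s]}) + \sum_{n < t} \theta_n \bigl( y_{[\lambda_n(t,s)]} - y_{[s]} \bigr) \in A.
\]
This is continuous in $(t, s)$. We have $\Theta_{t,1} = \Theta$ and $\Theta_{t,0}(E) \subseteq B$. By \eqref{split},
\[
\Theta_{t,s}(y) = \theta_\infty(y_{[s]}) + \sum_{n=1}^\infty \theta_n \bigl( y_{[\lambda_n(t,s)]} \bigr).
\]
So $\Theta_{t,s}$ is an orthogonal sum of homomorphisms, hence a homomorphism. As $\lambda_n(t,s) = 1$ for $n \leq t - 1$, we also get
\[
\| (\Theta_{t,s}(y) - \theta(y)) (1 - c) \| \leq 2 \|y\| \sup_{n > t - 1} (1 - \alpha_n),
\]
which tends to $0$ uniformly in $s$. Thus the constant embedding of $B$ and the family $(\Theta_{t,s})$ satisfy \eqref{rel} in the quotient, and they define $\Phi$. The assertion about $f(t,1)$ holds on generators, hence for all $a$.

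The composition of $\Phi$ with the map \eqref{fact} has a c.p.c.\ lift, obtained by replacing $\Theta$ with $\Theta_{t,s}$ in \eqref{fact}. By Theorem~\ref{dom} and \cite[Theorem 6]{Ar}, $\Phi$ has a c.p.c.\ lift.
\end{proof}

\begin{corollary}\label{r}
There is a homomorphism $r \colon A \to B_\infty$ with $r(b) = b$ for $b \in B$. Every projection in $M_n(A)$ is equivalent to a projection in $M_n(B)$.
\end{corollary}

\begin{proof}
Put $r(a) = (f(k, 0))_{k \in \N}$, where $f$ represents $\Phi(a)$. Let $e \in M_n(A)$ be a projection, and let $f$ be a selfadjoint representative of $\Phi(e)$. For large $t$, functional calculus turns $f(t, \cdot)$ into a path of projections which starts in $M_n(B)$ and ends close to $e$.
\end{proof}

\begin{theorem}\label{KK}
The inclusion $\iota \colon B \to A$ is a KK-equivalence.
\end{theorem}

\begin{proof}
Let $W$ be the C*-algebra of pairs $(a, f)$ such that $f$ represents $\Phi(a)$, and let $\varpi(a, f) = a$. The extension
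\[
0 \to C_0([1, \infty), Y) \to W \xrightarrow{\varpi} A \to 0
\]
of separable algebras is semisplit and has contractible ideal. So $\varpi$ is a KK-equivalence \cite[Section 19.5]{Bl}. Define $\mu \colon W \to B$ by $\mu(a, f) = f(1, 0)$, and $\nu \colon B \to W$ by $\nu(b) = (b, b)$. Then $\varpi \circ \nu = \iota$ and $\mu \circ \nu = \id_B$. Moving first along $f(1, s)$ for $s \in [0,1]$, and then along $f(t, 1)$ for $t \in [1, \infty]$, gives a homotopy from $\iota \circ \mu$ to $\varpi$. Hence $[\mu] \circ [\varpi]^{-1}$ is a two sided inverse of $[\iota]$.
\end{proof}

\begin{theorem}\label{TZ}
$A$ is tracially $\Z$-absorbing if and only if $B$ is.
\end{theorem}

\begin{proof}
We use the fact that c.p.c.\ order zero maps on $M_n$ lift through quotients to c.p.c.\ order zero maps \cite{Lo}.

Suppose that $B$ is tracially $\Z$-absorbing, and let $x$, $a$, $F$, $\ep$, and $n$ be data for $A$ as in the definition. By \cite[Remark 3.8]{AGJP} we may assume that $x$ is a positive contraction in $B$. Put $\eta = \ep/4$. Lemma~\ref{below} gives $d \in B_+ \setminus \{0\}$ with $d \oplus d \precsim a$. Take $g$ from Proposition~\ref{local} for $F$, $\eta$, and $d$. Choose c.p.c.\ order zero maps $\ph_k \colon M_n \to B$ which induce a map $\ph \colon M_n \to B_\infty \cap B'$ and satisfy $(x^2 - x \ph_k(1) x - \eta)_+ \precsim d$. Then $\psi = (1 - g) \ph$ is c.p.c.\ of order zero. Lift it to c.p.c.\ order zero maps $\psi_k \colon M_n \to B$.

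For $y \in F$ choose $b \in B$ with $b \approx_\eta (1 - g) y$. For $\|w\| \leq 1$ we have, in $A_\infty$,
\[
\psi(w) y = \ph(w) (1 - g) y \approx_\eta \ph(w) b = b \ph(w) \approx_{2\eta} y (1 - g) \ph(w) = y \psi(w).
\]
So the commutator condition holds for $\psi_k$ when $k$ is large. Also, for large $k$,
\[
x^2 - x \psi_k(1) x \approx_{2\eta} (x^2 - x \ph_k(1) x - \eta)_+ + x g^{1/2} \ph_k(1) g^{1/2} x.
\]
Therefore $(x^2 - x \psi_k(1) x - \ep)_+ \precsim d \oplus g \precsim a$.

Conversely, suppose that $A$ is tracially $\Z$-absorbing, and let the data be given in $B$. There are a c.p.c.\ order zero map $\ph \colon M_n \to A$, commuting with $F$ to within $\ep/2$, and $v \in A$ with $x^2 - x \ph(1) x \approx_\ep v a v^*$. Apply the map $r$ of Corollary~\ref{r}, lift $r \circ \ph$ and $r(v)$, and take a sufficiently late coordinate.
\end{proof}

\section{The Cuntz semigroup}\label{S5}

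In this section we show that the Cuntz semigroup and the traces do not change. No regularity assumption on $B$ is needed.

\begin{theorem}\label{Cu}
The map $\Cu(\iota) \colon \Cu(B) \to \Cu(A)$ is an isomorphism.
\end{theorem}

\begin{proof}
The map $r$ induces a homomorphism $A \otimes \K \to (B \otimes \K)_\infty$ fixing $B \otimes \K$. So if $b, b' \in (B \otimes \K)_+$ and $b \approx_\ep v b' v^*$ for some $v \in A \otimes \K$, the same holds for some $v \in B \otimes \K$. Thus $\Cu(\iota)$ is an order embedding, and its range is closed under suprema of increasing sequences. It remains to show that the range contains $\langle a \rangle$ for $a \in M_n(A)_+$.

If $0$ is not an accumulation point of $\spec(a)$, then $a$ is Cuntz equivalent to a projection, and Corollary~\ref{r} applies. Otherwise, we claim that for every $\ep > 0$ there are $\delta > 0$ and $b \in M_{2n}(B)_+$ with
\begin{equation}\label{sand}
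(a - \ep)_+ \precsim b \precsim (a - \delta)_+.
\end{equation}
Choose $\delta \in (0, \ep/2)$ and a continuous $f \geq 0$ supported in $(\delta, \ep/2)$ with $f(a) \neq 0$. Put $a_0 = (a - \ep/2)_+$, so that $a_0 \oplus f(a) \precsim (a - \delta)_+$. By Lemma~\ref{below} there is $d \in B_+ \setminus \{0\}$ with $d \otimes 1_n \precsim f(a)$. Let $\eta = \ep/6$. Applying Proposition~\ref{local} to the entries of $a_0$, we find $g \precsim d$ and $b_0 \in M_n(B)_+$ such that, with $G = g \otimes 1_n$,
\[
b_0 \approx_\eta (1 - G)^{1/2} a_0 (1 - G)^{1/2} \approx_\eta a_0 - G^{1/2} a_0 G^{1/2}.
\]
Set $b = (b_0 - \eta)_+ \oplus G$. Since $a_0 \approx_{3\eta} (b_0 - \eta)_+ + G^{1/2} a_0 G^{1/2}$, we get $(a - \ep)_+ = (a_0 - 3\eta)_+ \precsim b$. Also $b \precsim a_0 \oplus f(a)$. This proves \eqref{sand}.

Apply \eqref{sand} repeatedly, with $\ep_k \to 0$ and $\ep_{k+1} \leq \delta_k$. This gives an increasing sequence in the range whose supremum is $\langle a \rangle$.
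\end{proof}

\begin{corollary}\label{tr}
Restriction is a norm preserving isomorphism from the cone of lower semicontinuous traces on $A$ to that of $B$.
\end{corollary}

\begin{proof}
A lower semicontinuous trace is determined by its functional on the Cuntz semigroup \cite{ERS}, so restriction is injective by Theorem~\ref{Cu}. A lower semicontinuous trace $\tau$ on $B$ extends to one on $B_\omega$ by $(b_n)_n \mapsto \sup_{\ep > 0} \lim_{n \to \omega} \tau((b_n - \ep)_+)$; see \cite[Section 1]{CLS}. Composing with $A \xrightarrow{r} B_\infty \to B_\omega$ proves surjectivity. Restriction is continuous and the cones are compact Hausdorff \cite{ERS}, so it is a homeomorphism. It preserves norms because $B$ contains an approximate identity for $A$.
\end{proof}

\section{$\Z$-absorption and central sequences}\label{S6}

In this section we relate central rigidity to $\Z$-absorption and prove the main theorems. We use the following results, in which $C$ is a nonzero separable C*-algebra.
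\begin{enumerate}
\item[(a)] For $\mathcal{D} = \Z$ or $\mathcal{O}_\infty$, we have $C \cong C \otimes \mathcal{D}$ if and only if there is a unital homomorphism $\mathcal{D} \to F(C)$ \cite[Proposition 4.4]{Ki06}. In particular, if $F(C)$ has a character, then $C$ is not $\Z$-absorbing.
\item[(b)] If $S \subseteq F(C)$ is a separable unital subalgebra, then there is a unital homomorphism from the infinite maximal tensor power of $S$ to $F(C)$ \cite[Corollary 1.13]{Ki06}.
\item[(c)] If $C$ is unital and $F(C)$ has no character, then $C$ is $\Z$-absorbing \cite{OA2}.
\end{enumerate}

Call a character of $C_\omega \cap C'$ \emph{singular} if it vanishes on all nuclear elements. Such a character factors through $F(C)$. Indeed, if $C$ is nonunital and $h \geq 0$ annihilates $C$, then the maps $V_n(a + \lambda) = \lambda h_n$ show that $h$ is nuclear.

\begin{lemma}\label{full}
Let $D$ be a separable C*-algebra.
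\begin{enumerate}
\item\label{f1} If $D$ is unital and has a tracial state $\tau$ such that $M = \pi_\tau(D)''$ is a $\mathrm{II}_1$ factor without property $\Gamma$, then $D$ is centrally rigid.
\item\label{f2} If $D$ is centrally rigid, then so is $D^\sim$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{f1} For $x \in D_\omega \cap D'$ put $\chi(x) = \lim_\omega \tau(x_n)$. The sequence $(\pi_\tau(x_n))_n$ is central in $M$, so $\lim_\omega \| \pi_\tau(x_n) - \chi(x) \|_2 = 0$. Hence $\chi$ is a character. Suppose that $h$ is nuclear, with maps $V_n$, and that $\chi(h) > 0$. Since $V_n$ is factorable,
\[
\Bigl\| \sum_i \pi_\tau(V_n(a_i)) m_i \Bigr\| \leq \| V_n(1) \| \Bigl\| \sum_i a_i \otimes m_i \Bigr\|_{\min}
\qquad (a_i \in D,\ m_i \in M').
\]
Now $\pi_\tau(V_n(a)) \to \chi(h) \pi_\tau(a)$ weakly along $\omega$. So the product map on $D \odot M'$ is continuous for the minimal norm. By \cite[Proposition 3.6.5]{BO}, $M'$ is injective. Then $M$ is hyperfinite \cite{Co} and has property $\Gamma$, a contradiction.

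\eqref{f2} Let $D$ be nonunital, with singular character $\chi$. The algebra $(D^\sim)_\omega \cap D'$ is the unitization of $D_\omega \cap D'$, so $\chi$ extends to it. Choose a positive $u \in D_\omega \cap D'$ with $\chi(u) \neq 0$. If $h$ is nuclear for $D^\sim$, with maps $V_n$, then $uhu$ is nuclear for $D$, with maps $u_n V_n(\cdot) u_n$. So $\chi(h) = 0$.
\end{proof}

\begin{theorem}\label{notZ}
If the unital algebra $D$ is centrally rigid, then $F(A(B, D))$ has a character. In particular, $A(B, D)$ is not $\Z$-absorbing.
\end{theorem}

\begin{proof}
Let $\chi$ be a singular character of $D_\omega \cap D'$. Extend $q$ unitally to $E^+$, and define a c.p.c.\ map $\Lambda \colon A \to D$ by $\Lambda(a) = q(\sigma(a)_{11})$. The formula for $\sigma \circ \Theta$ gives
\[
\Lambda(\Theta(y) a) = q(y) \Lambda(a), \qquad \Lambda(a \Theta(y)) = \Lambda(a) q(y), \qquad \Lambda(\Theta(y)) = q(y).
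\]
Since $q(E) = D$, applying $\Lambda$ coordinatewise maps $A_\omega \cap A'$ into $D_\omega \cap D'$. Taking $y$ with $q(y) = 1$ shows that this map kills the annihilator of $A$ and sends an approximate identity of $A$ to $1$. So $\chi \circ \Lambda$ is a state on $F(A)$.

Let $x = (x_n)_n \in A_\omega \cap A'$. We claim that the positive element $h = \Lambda(x^* x) - \Lambda(x)^* \Lambda(x)$ is nuclear. Put
\[
w_n = (1 - p) \sigma(x_n) p \in K(H) \otimes E^+ \qquad\text{and}\qquad w_{n,i} = q(\sigma(x_n)_{i1}).
\]
Then $h$ is represented by the norm convergent sums $h_n = \sum_{i \geq 2} w_{n,i}^* w_{n,i}$. For $y \in E$ write $T(y) = z \theta(y) \in L(H)$. Since $\sigma(\Theta(y))$ commutes with $p$,
\begin{equation}\label{inter}
T(y) w_n - w_n (p \otimes y) = (1 - p) \sigma([\Theta(y), x_n]) p \to 0 \qquad (n \to \omega).
\end{equation}
Choose $N_n$ with $\|(1 - P_{N_n}) w_n\| < 1/n$, and define
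\[
V_n(d) = \sum_{i, j = 2}^{N_n} T(\ell(d))_{ij} \, w_{n,i}^* w_{n,j} \qquad (d \in D).
\]
These maps are factorable. Multiply \eqref{inter}, with $y = \ell(d)$, on the left by $w_n^*$, and apply $q$ to the $(1,1)$ entry. This gives $\lim_\omega \| V_n(d) - h_n d \| = 0$, proving the claim.

Thus $\chi(h) = 0$, that is, $(\chi \circ \Lambda)(x^* x) = |(\chi \circ \Lambda)(x)|^2$ for all $x$. By polarization, $\chi \circ \Lambda$ is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $A = A(B, D)$ with $D$ unital and centrally rigid. It is simple by Proposition~\ref{simple}. Parts \eqref{A1}--\eqref{A4} follow from the remarks after \eqref{split}, Theorems \ref{KK}, \ref{TZ}, \ref{Cu}, and~\ref{notZ}, and Corollary~\ref{tr}.

By Theorem~\ref{dom}, it remains to find such a $D$ with each of the five properties. Since $L(\mathbb{F}_2)$ does not have property $\Gamma$, Lemma~\ref{full} applies to every separable unital $D$ having $C^*_{\mathrm r}(\mathbb{F}_2)$ as a quotient. The algebra $C^*_{\mathrm r}(\mathbb{F}_2)$ is exact and has the CCAP, and $C^*(\mathbb{F}_2)$ has the LP and the LLP \cite[Chapters 12 and 13]{BO}. Finally, $C^*_{\mathrm r}(\mathbb{F}_2)$ is a quotient of a unital algebra with the WEP, and every separable subalgebra of such an algebra lies in a separable unital subalgebra with the WEP \cite{Ki93}.
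\end{proof}

The next proposition shows that, for a tracially $\Z$-absorbing algebra, singular characters are the only ones which can occur.

\begin{proposition}\label{char}
Let $B$ be simple, separable, and tracially $\Z$-absorbing. Then every character of $B_\omega \cap B'$ is singular.
\end{proposition}

\begin{proof}
By \cite[Corollary 4.2]{AGJP}, $B$ is nonelementary, so Notations \ref{N1} and~\ref{N2} apply. Let $V \colon B^\sim \to B$ be factorable, let $F \subseteq B^\sim$ be finite, and let $\ep > 0$. We claim that there are a c.p.c.\ order zero map $\ph \colon M_2 \to B$, commuting with $F$ to within $\ep$, and $s_1, s_2 \in B$ such that
\begin{equation}\label{two}
s_\mu^* a s_\nu \approx_\ep \delta_{\mu\nu} (1 - \ph(1)) V(a) \qquad (a \in F,\ \mu, \nu \in \{1, 2\}).
\end{equation}

Factoring the Choi matrix of the second map in a factorization of $V$, we can write
\[
V(a) = \sum_{i, j = 1}^N \psi(a)_{ij} \, c_i^* c_j,
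\]
with $\psi \colon B^\sim \to M_N$ unital and completely positive, and with $c_i \in B$. Let $\eta > 0$. As $\pi(B^\sim)$ contains no nonzero compact operator, $\psi \oplus \psi$ is a point-norm limit of compressions of $\pi$ \cite[Section 1.7]{BO}. By transitivity, there are $d_{\mu,i} \in B$ with
\[
\bigl| \rho(d_{\mu,i}^* a d_{\nu,j}) - \delta_{\mu\nu} \psi(a)_{ij} \bigr| < \eta \qquad (a \in F).
\]
By Lemma~\ref{exc} there is $m$ such that
\[
g_m d_{\mu,i}^* a d_{\nu,j} g_m \approx_{\eta} \delta_{\mu\nu} \psi(a)_{ij} \, g_m^2
\]
for all $a \in F$ and all indices. Choose a positive contraction $x \in B$ with $x c_i \approx_\eta c_i$ for all $i$. Tracial $\Z$-absorption gives $\ph$, commuting to within $\eta$ with $F$ and with all $c_i^*$, such that $(x^2 - x \ph(1) x - \eta)_+ \precsim g_{m+1}$. So there is $u \in g_{m+1}^{1/2} B$ with $u^* u \approx_{2\eta} x (1 - \ph(1)) x$. Note that $g_m u = u$. Set $s_\mu = \sum_j d_{\mu,j} u c_j$. Then
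\[
s_\mu^* a s_\nu = \sum_{i,j} c_i^* u^* (g_m d_{\mu,i}^* a d_{\nu,j} g_m) u c_j
\approx \delta_{\mu\nu} \sum_{i,j} \psi(a)_{ij} \, c_i^* u^* u c_j
\approx \delta_{\mu\nu} (1 - \ph(1)) V(a).
\]
For $\eta \leq 1$, the errors are at most $\eta$ times a constant depending only on $F$, $N$, and the $c_i$. This proves the claim.

Now let $h \in B_\omega \cap B'$ be nuclear, with maps $V_n$. Apply the claim to $V_n$, with $\ep = 1/n$ and with increasing finite sets which contain $1$ and have dense union in $B^\sim$. Taking $a = 1$ in \eqref{two} shows that the resulting sequences are bounded on a set in $\omega$. We obtain a c.p.c.\ order zero map $\ph \colon M_2 \to B_\omega \cap B'$ and $s_1, s_2 \in B_\omega$ such that, with $e = (1 - \ph(1)) h$,
\[
s_\mu^* a s_\nu = \delta_{\mu\nu} \, e a \qquad (a \in B^\sim).
\]
Since $e$ commutes with $B$, expanding gives $(a s_\mu - s_\mu a)^* (a s_\mu - s_\mu a) = 0$. So $s_1, s_2 \in B_\omega \cap B'$. Let $\chi$ be a character. From $s_1^* s_2 = 0$ and $s_1^* s_1 = s_2^* s_2 = e$ we get $\chi(e) = 0$. Also $\chi \circ \ph = 0$, since there is no nonzero order zero map from $M_2$ to $\C$. Hence $\chi(h) = 0$.
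\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $B$ be simple, separable, and tracially $\Z$-absorbing. If $B$ is centrally rigid, then $F(B)$ has a character, so $B$ is not $\Z$-absorbing by~(a).

If $B$ is not centrally rigid, then $F(B)$ has no character by Proposition~\ref{char}. Its identity then lies in the ideal generated by finitely many commutators, so $F(B)$ has a separable unital subalgebra $S$ without characters. Let $P$ be the infinite maximal tensor power of $S$. Shifting $S$ to infinity gives a unital homomorphism $S \to F(P)$, so $P$ is $\Z$-absorbing by~(c). By~(b) there are unital homomorphisms $\Z \to P \to F(B)$, so $B$ is $\Z$-absorbing by~(a).

This proves the first statement, and \eqref{C1}$\Rightarrow$\eqref{C2}. For \eqref{C2}$\Rightarrow$\eqref{C3}, let $D \in \mathcal{P}$ be centrally rigid. Then $D^\sim$ is in $\mathcal{P}$ and is centrally rigid by Lemma~\ref{full}. The algebra $A(B, D^\sim)$ is in $\mathcal{P}$ by Theorem~\ref{dom}, and it has the required properties as in the proof of Theorem~\ref{A}. For \eqref{C3}$\Rightarrow$\eqref{C1}, take $B = \Z$.
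\end{proof}

For $D = C^*_{\mathrm r}(\mathbb{F}_2)$, a spectral gap gives more than a character.

\begin{proposition}\label{tensor}
Let $B$ be unital and let $A = A(B, C^*_{\mathrm r}(\mathbb{F}_2))$. For every separable unital C*-algebra $C$ there is a unital homomorphism $F(A \otimes C) \to F(C)$.
\end{proposition}

\begin{proof}
Let $\lambda$ and $\varrho$ be the left and right regular representations of $\mathbb{F}_2$, and let $t_1, t_2$ be the free generators. Represent $A$ on $H \otimes \ell^2(\mathbb{F}_2)$ by $\Pi = (\id \otimes q) \circ \sigma$. Put $y_i = \ell(\lambda(t_i))$ and $T_i = z \theta(y_i)$, and set
\[
X = \sum_{i=1}^2 \Pi(\Theta(y_i)) (1 \otimes \varrho(t_i))
  = \sum_{i=1}^2 T_i \otimes \varrho(t_i) + p \otimes \sum_{i=1}^2 \lambda(t_i) \varrho(t_i).
\]
The operator $X + X^*$ has the eigenvector $\zeta = \xi_1 \otimes \delta_1$, with eigenvalue $4$. We check that its norm on $\zeta^\perp$ is at most $2\sqrt3$, which is the norm of $\sum_i (\varrho(t_i) + \varrho(t_i)^*)$. On $\xi_1 \otimes \ell^2(\mathbb{F}_2 \setminus \{1\})$, this holds because the conjugation action has cyclic stabilizers, so its representation is weakly contained in the regular one. On $(1 - p) H \otimes \ell^2(\mathbb{F}_2)$, it holds because the $T_i$ are contractions. Indeed, the quadratic form at $\eta \in \ell^2(\mathbb{F}_2, H)$ is bounded in absolute value by that of $\sum_i (\varrho(t_i) + \varrho(t_i)^*)$ at the function $\|\eta(\cdot)\|$.

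So the projection $e$ onto $\C \zeta$ belongs to the C*-algebra generated by $\Pi(A)$ and $1 \otimes \varrho(\mathbb{F}_2)$. If $(x_n)_n$ is a central sequence in $A \otimes C$, then $(\Pi \otimes \id)(x_n)$ asymptotically commutes with $e \otimes C$. Compression by $e \otimes 1$ therefore defines the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $B$ be a unital Kirchberg algebra and let $A = A(B, C^*_{\mathrm r}(\mathbb{F}_2))$. As in Theorem~\ref{A}, $A$ is simple, separable, unital, exact, KK-equivalent to $B$, and not $\Z$-absorbing. It is purely infinite because $\Cu(A) \cong \Cu(B) = \{0, \infty\}$. The algebras $A \otimes \Z$ and $A \otimes M_{2^\infty}$ are then purely infinite and simple too \cite[Theorem 4.1.10]{Ro}.

If $A \otimes \Z$ were approximately divisible, there would be a unital homomorphism $M_2 \oplus M_3 \to F(A \otimes \Z)$ \cite{BKR}, and hence one into $F(\Z)$ by Proposition~\ref{tensor}. But $\Z_\omega$ has no nontrivial projections. If $A \otimes M_{2^\infty}$ were $\mathcal{O}_\infty$-absorbing, we would similarly get a unital homomorphism $\mathcal{O}_\infty \to F(M_{2^\infty})$. But $F(M_{2^\infty})$ has a tracial state.
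\end{proof}

Theorem~\ref{C} reduces the search for approximation properties which can replace nuclearity to the following question, which we have not been able to answer.

\begin{question}\label{Q}
Does every nonnuclear separable C*-algebra dominate a centrally rigid one?
\end{question}

\end{document}
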